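# PRIMITIVE IDEALS OF THE NONSTANDARD $q$-DEFORMED ALGEBRAS $U'_q(\mathfrak k)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B=U'_q(\mathfrak k)\subset U_q(\mathfrak g)$ be the coideal subalgebra attached to any Satake diagram of finite type, and let $q$ not be a root of unity. An analogue of Duflo's theorem is proved for $B$. Up to sign automorphisms, the annihilator of every irreducible representation, finite or infinite dimensional, is obtained from a highest weight of a twisted reflection equation algebra. It follows that only finitely many primitive ideals share a central character, and that $B$ satisfies the Dixmier–Moeglin equivalence. When $\mathfrak k$ and $\mathfrak g$ have equal rank, the primitive spectrum of $B$ is identified, up to signs, with an explicit part of that of $U_q(\mathfrak g)$. The algebras $U'_q({\rm so}_n)$ are covered for all $n$.

## I. INTRODUCTION

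A semisimple Lie algebra of higher rank has too many irreducible representations to admit a list. Their annihilators, the primitive ideals, can nevertheless be found. By Duflo's theorem [1], each of them is the annihilator of a simple highest weight module. Joseph and Letzter [2] proved the same for $U_q(\mathfrak g)$.

There is a second family of $q$-deformed enveloping algebras. Its basic example is $U'_q({\rm so}_3)$, with generators $I_1,I_2$ and relations
$$I_i^2I_j-(q+q^{-1})I_iI_jI_i+I_jI_i^2=-I_j,\qquad i\ne j.\tag{1}$$
Havlíček, Klimyk and Pošta [3] constructed its finite and infinite dimensional irreducible representations, most of them by means of a homomorphism into an extension of $U_q({\rm sl}_2)$. The family also contains $U'_q({\rm so}_n)$ [4] and, for every symmetric pair $(\mathfrak g,\mathfrak k)$, a coideal subalgebra $B=U'_q(\mathfrak k)$ of $U=U_q(\mathfrak g)$ [5, 6], now often called an iquantum group.

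Later work has dealt mainly with finite dimensional representations and Verma modules in particular types [7–11], and with roots of unity [12]. We know of no description of the primitive ideals in higher rank, apart from the case of $U_q(\mathfrak g)$ itself. The obstacle is that $B$ has no triangular decomposition in general.

We reverse the direction used in [3] and map another algebra $A$ into $B$. This algebra has highest weight modules, indexed by a torus $T$, and it controls the ideals of $B$ up to a group $\Gamma\simeq({\bf Z}/2)^{{\rm rank}\,\mathfrak g}$ of sign automorphisms. The results, proved for every Satake diagram, are as follows.

* *A prime ideal of $B$ is primitive, rational or locally closed exactly when it has a central character. Only finitely many primitive ideals have a given central character* (Theorem 3).
* *Every $\Gamma$-orbit of primitive ideals of $B$ comes from a highest weight $t\in T$* (Theorem 4).
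* *If ${\rm rank}\,\mathfrak k={\rm rank}\,\mathfrak g$, these orbits correspond bijectively to the $\Gamma$-orbits of primitive ideals of $U_q(\mathfrak g)$ that contain no power of a certain quantum minor* (Theorem 5).

As in Duflo's theorem, different highest weights may give the same ideal. We bound the number of ideals but do not determine these coincidences.

The algebra $A$ and the homomorphism $A\to B$ are known [13–16]. They were used to study the center and the quantum symmetric space. The prime spectrum of the untwisted $2\times2$ reflection equation algebra was found in [17]. Our passage between ideals of $A$ and $B$ is modelled on Losev's theory for finite W-algebras [18], and for $B=U$ it goes back to [2]. Sections VI and VII adapt Kostant's lemma on central characters of tensor products [19], the minimal type method of [20], and the use of an extreme central character in [21].

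Throughout, the ground field is ${\bf C}$ and $q$ is not a root of unity. Sections II–IV compare the ideals of $A$ and $B$. Sections V–VII concern $A$ alone. Section VIII contains the main theorems.

## II. THE ALGEBRAS $B$ AND $A$

Let $\mathfrak g$ be semisimple of rank $r$, with root lattice $Q$, Weyl group $\mathsf W$ and longest element $w_0$. The *height* of $\beta\in Q$ is $|\beta|=(2\rho,\beta)$. The algebra $U$ has generators $E_i,F_i,K_\mu$ $(\mu\in Q)$, with
$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .$$
It is graded by $Q/2Q$, the *parities* of $E_i,F_i,K_\mu$ being $0,\alpha_i,\mu$. The dual group $\Gamma\simeq({\bf Z}/2)^r$ acts on $U$ by automorphisms.

Let $\mathcal C$ be the semisimple category of finite dimensional type 1 modules with weights in $Q$. All dominant weights below lie in $Q$. The simple module $V_\kappa$ has a highest weight vector $v_\kappa$ and a lowest weight vector $v_0$. Let $f_0$ be the functional supported on the lowest weight space with $f_0(v_0)=1$. The weight of a functional means the weight of its support, and $fu$ means $f\circ u$. The sign $\doteq$ denotes equality up to a nonzero scalar.

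The braiding is $\sigma={\rm flip}\circ R$, where
$$R=\sum R'\otimes R''=\sum_{\beta,s}(E_{\beta,s}\otimes F_{\beta,s})\,q^{-({\rm wt},{\rm wt})}.\tag{2}$$
Here the $E_{\beta,s}$ and $F_{\beta,s}$ are bases of $U^+_\beta$ and $U^-_{-\beta}$.

Fix a Satake diagram $(X,\tau)$, where $X$ is the set of black nodes. Let $w_X,\rho_X,U_X$ be the corresponding longest element, half-sum of positive roots and Hopf subalgebra. Put
$$\theta=-w_X\tau,\qquad \nu=-w_0\tau .$$
Then $\nu$ is a diagram automorphism with $\nu^2=1$. Write $V^\nu$ for $V$ with the action twisted by $\nu$, and $Q^\theta,Q^\nu,\mathsf W^\nu$ for the fixed subgroups. The *degree* of $\beta\in Q$ is the sum of its coefficients at the white simple roots.

The algebra $B$ is generated by $U_X$, the $K_\mu$ with $\mu\in Q^\theta$, and
$$B_i=F_i+c_iT_{w_X}(E_{\tau i})K_i^{-1},\qquad i\notin X .$$
Its isomorphism class does not depend on the admissible parameters [9, Section 2.5]. We fix $c_i$ that are monomials in $q^{1/2}$ and satisfy the conditions of [13]. Put $B_j=F_j$ for $j\in X$. The algebra $B$ is $\Gamma$-stable, and $B=U$ if all nodes are black.

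We use two known facts.

**(F1)** [5, 6] The algebra $B$ is a right coideal, and
$$\Delta(B_i)\in B_i\otimes K_i^{-1}+1\otimes F_i+B\otimes U_{(1)},\tag{3}$$
where $U_{(1)}$ is the degree one part of $U$. Ordered monomials in the generators form a basis of $B$, and their leading terms form a PBW basis of $U^-{\bf C}[Q^\theta]U_X^+$. Hence $B$ is noetherian.

**(F2)** [13] There are natural $B$-module isomorphisms $\Xi_V:V\to V^\nu$, $V\in\mathcal C$, with
$$\Xi_V(V[\lambda])\subset\bigoplus_{\mu\ge\theta\lambda}V^\nu[\mu],\tag{4}$$
$$\Xi_{V\otimes W}=(\Xi_V\otimes1)\,\sigma_{W^\nu,V}\,(\Xi_W\otimes1)\,\sigma_{W,V}^{-1}.\tag{5}$$
The diagonal component $V[\lambda]\to V^\nu[\theta\lambda]$ is bijective. Here $\Xi$ is the universal K-matrix divided by the ribbon element. For $B=U$ it is the identity.

These facts are proved in the references for indeterminate $q$, and they specialize to our $q$. In (F1), the leading terms remain independent, so the structure constants have no pole. In (F2), the diagonal components consist of Lusztig operators and monomials, so they are regular and invertible. For simple $V$ the row $f_0\Xi_V$ is therefore regular. A pole of $\Xi_V$ would give a nonzero $B$-linear map killed by $f_0$. This is impossible, because $f_0B=(V^\nu)^*$.

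Now let $A$ be spanned by symbols $c_{f,v}$, where $V\in\mathcal C$, $f\in(V^\nu)^*$ and $v\in V$. The symbols are bilinear and natural in $V$. Thus $A=\bigoplus_\kappa A_\kappa$ with $A_\kappa=(V_\kappa^\nu)^*\otimes V_\kappa$. Let $C_V$ be the matrix with entries $c_{f,v}$. The multiplication is defined by
$$C_{V\otimes W}=(C_V\otimes1)\,\sigma_{W^\nu,V}\,(C_W\otimes1)\,\sigma_{W,V}^{-1}.\tag{6}$$
In entries this is the triangular system
$$\sum c_{f,R''v}\,c_{gR',w}=\sum c_{f\otimes g,\,R''v\otimes R'w}.\tag{7}$$
This is the *twisted reflection equation algebra* [15, 16]. It depends only on $\nu$. It is an associative right $U$-module algebra for the action
$$c_{f,v}\triangleleft u=\sum c_{fu_{(1)},\,S(u_{(2)})v}.\tag{8}$$

We give $c_{f,v}$ the weight ${\rm wt}\,v-{\rm wt}\,f$. Then $\triangleleft E_i$ raises weights, and $a\triangleleft K_\mu=q^{-(\mu,{\rm wt}\,a)}a$. We write $A[\beta]$ for the weight spaces.

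We also use the ordinary product $c_{f,v}\cdot c_{g,w}=c_{f\otimes g,v\otimes w}$. For weight vectors $x$, formula (7) gives
$$ax=q^{-({\rm wt}\,v_0,\,{\rm wt}\,x)}\,a\cdot x\qquad\text{if }a=c_{f,v_0},\tag{9}$$
$$xa=q^{({\rm wt}\,f_0,\,{\rm wt}\,x)}\,a\cdot x\qquad\text{if }a=c_{f_0,w}.\tag{10}$$
For (10), use naturality to move the braiding on the right side of (7) from the vectors to the functionals.

## III. THE ALGEBRA HOMOMORPHISM $A\to B$

Let $A^\circ$ be the sum of the top degree components of all simple submodules of $A$. Equivalently, it consists of the elements killed by all elements of $U^+$ of positive degree. It is a $U_X$-stable subalgebra.

**Proposition 1.** *The rule $\Phi(C_V)=\mathcal K_V:=R_{21}(1\otimes\Xi_V)R$ defines an algebra homomorphism $\Phi:A\to B$, and*
$$\Phi(a)\,b=\sum b_{(1)}\Phi(a\triangleleft b_{(2)}),\qquad b\in B.\tag{11}$$
*Let $a$ be a nonzero weight vector.*

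(a) *$\Phi(a)$ has parity ${\rm wt}\,a$.*

(b) *If $a$ is a highest weight vector, then $\Phi(a)\neq0$.*

(c) *If $a\in A^\circ$, then $\Phi(a\triangleleft U)\subset B\Phi(a)B$. Consequently $\Phi$ is injective on each weight space of $A^\circ$.*

*Proof.* By (5) and the Yang–Baxter equation, the matrices $\mathcal K_V$ satisfy (6). They also commute with $\Delta(B)$; see [14, Section 2.3]. So $\Phi$ is a homomorphism into $U$, and (11) holds. Explicitly,
$$\Phi(c_{f,v})=\sum f(E_{\beta',s'}\,\Xi^{\eta'}F_{\beta,s}v)\;F_{\beta',s'}K_{-\eta'}E_{\beta,s}K_{-{\rm wt}\,v}.\tag{12}$$
Here $\eta'={\rm wt}\,f-\beta'$, and $\Xi^{\eta'}$ is $\Xi$ followed by the projection to weight $\eta'$. We also put $\eta={\rm wt}\,v-\beta$. Part (a) follows from (12).

Let $V=V_\kappa$ and $f=f_0$. By (4), only terms with $\beta'=0$ and $\eta=w_X\kappa$ occur. Then $\beta$ has degree zero and the term lies in $U_XK_{-(1+\theta)\eta}\subset B$. In particular, $\Phi(c_{f_0,v})=0$ unless $v$ has top degree.

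By (3), commutation with $\Delta(B_i)$ expresses the row $fF_i$ of $\mathcal K_V$ through the row $f$, rows of lower degree, and elements of $B$. By induction all rows have entries in $B$.

(b) Write $a=\sum a_\kappa$ and take $\kappa$ maximal with $a_\kappa\ne0$. Since $a_\kappa$ is a highest weight vector, it equals $c_{f,v_\kappa}$, $f\neq0$, plus terms with $v$ of lower weight.

A term of (12) lies in $U^-_{-\beta'}K_{-\eta-\eta'-\beta}U^+_\beta$, and $\eta-\eta'={\rm wt}\,a-\beta+\beta'$. So its component in the triangular decomposition of $U$ determines $\beta,\beta',\eta,\eta'$. Take $\eta=w_X\kappa$, $\beta=\kappa-\eta$ and $\eta'=\theta\eta$, which is the lowest weight of $V_\kappa^\nu$. Only $c_{f,v_\kappa}$ contributes to this component. Its contribution is nonzero because $U^-v_\kappa=V_\kappa$ and $U^+v_0=V_\kappa^\nu$.

(c) For $u\in U_X$, formula (11) gives $\Phi(x\triangleleft u)=\sum S(u_{(1)})\Phi(x)u_{(2)}$. This treats $a\triangleleft U_X$, the top degree of $a\triangleleft U$. By (3) and (11),
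$$\Phi(x\triangleleft F_i)\in\Phi(x)B_i-B_i\Phi(x\triangleleft K_i^{-1})+B\,\Phi(x\triangleleft U_{(1)}).\tag{13}$$
Descending induction on degree proves the inclusion. Injectivity follows from (b), since $a\triangleleft U$ contains a highest weight vector. ∎

Call a matrix $y\in A\otimes{\rm Hom}(V,W)$ *invariant* if its entries $y_{f,v}$ transform by the rule (8). Let $A(V,W)$ be the space of such matrices. For a submodule $E\subset A$, let $E(V,W)$ consist of those with entries in $E$. Morphisms of $\mathcal C$ and the matrices $C_V$ are invariant. Invariance is preserved by composition and by $y\mapsto y\otimes1$.

**Proposition 2.** *The rule $\Delta_V(C_W)=\sigma_{W^\nu,V}(C_W\otimes1)\sigma_{V,W}$ defines an algebra homomorphism $\Delta_V:A\to A\otimes{\rm End}\,V$, and*
$$y\,\Delta_V(a)=\Delta_W(a)\,y,\qquad y\in A(V,W),\ a\in A.\tag{14}$$
*In particular $EA\subset AE$ for every submodule $E$, and the algebra $Z=A^U$ of invariants is central.*

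*Proof.* By (11), an invariant matrix $y$ gives $B$-linear maps $M\otimes V\to M\otimes W$ for all $B$-modules $M$. By Proposition 1(b), these maps determine $y$. The matrix $\Delta_V(C_W)$ gives the action of $\mathcal K_W$ on $(M\otimes V)\otimes W$.

Both assertions are identities between invariant matrices, so it suffices to check them for these maps. The first holds because $\Phi$ is a homomorphism. The second holds because $B$-linear maps commute with the entries of $\mathcal K$. For the last statements take $V={\bf C}$ in (14). ∎

Thus every $U$-stable left ideal of $A$ is two-sided.

## IV. IDEALS OF $B$ OBTAINED FROM IDEALS OF $A$

Let $k_\kappa=c_{f_0,v}\in A_\kappa$, where $v$ has weight $w_X\kappa$. This element lies in $A^\circ$ and has weight $(1-\theta)w_X\kappa$. By (12) we can normalize it so that
$$\Phi(k_\kappa)=K_{-(1+\theta)w_X\kappa}.$$
Proposition 1(c) gives $k_\kappa k_{\kappa'}=k_{\kappa+\kappa'}$.

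Put $\kappa_0=2\rho-2\rho_X$ and $\delta=k_{\kappa_0}$. Since $w_X\kappa_0=\kappa_0=-\theta\kappa_0$, the element $\delta$ is a $U_X$-invariant highest weight vector, and $\Phi(\delta)=1$.

Call an element of $B$ *homogeneous* if it has a definite parity and is an eigenvector for conjugation by all $K_\mu$, $\mu\in Q^\theta$. Every $\Gamma$-stable ideal is spanned by such elements. For a $U$-stable ideal $J\subset A$, put $J^e=B\Phi(J)$. By (11) and Proposition 1(a), this is a $\Gamma$-stable two-sided ideal, and $(J_1J_2)^e=J_1^eJ_2^e$.

**Proposition 3.**

(a) *$\delta^{m+1}\triangleleft F_i\in A\delta^m$ for all $i$ and $m$.*

(b) *Every homogeneous element of $J^e$ has the form $K_\mu\Phi(a)$, with $\mu\in Q^\theta$ and a weight vector $a\in J\cap A^\circ$.*

(c) *If $a\in A^\circ$ is a weight vector and $\Phi(a)\in J^e$, then $k_\kappa a\in J$ for some $\kappa$.*

*Proof.* (a) Only white nodes $i$ need an argument. The weight space of $A_{\kappa_0}$ of weight $2\kappa_0-\alpha_i$ is two-dimensional. It has a basis consisting of a highest weight vector $b_i$ and $y_i=c_{f_0,F_iv_{\kappa_0}}$. We have $\Phi(y_i)=0$. By (13),
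$$\Phi(\delta\triangleleft F_i)=(1-q^{(2\kappa_0,\alpha_i)})B_i\ne0 .$$
So we can normalize $\Phi(b_i)=B_i$.

By Proposition 1(c), $\delta$ commutes with $b_i$. By (7) and (10), $y_i\delta\doteq y_i\cdot\delta\doteq\delta y_i$. Since $\delta\triangleleft F_i$ is a combination of $b_i$ and $y_i$, the Leibniz rule gives (a).

(b), (c) The space $\sum_{\mu\in Q^\theta}K_\mu\Phi(A^\circ)$ is a subalgebra containing the $K_\mu$ and the $B_i$. It contains $E_j$ and $F_j$ for $j\in X$, as one sees by applying $\Phi$ to $k_{2\rho}\triangleleft E_j$ and $k_{2\rho}\triangleleft F_j$. So it equals $B$. Therefore $\sum K_\mu\Phi(J\cap A^\circ)$ is an ideal, and by Proposition 1(c) it equals $J^e$.

A homogeneous element of $J^e$ is thus a sum $\sum_jK_{\mu_j}\Phi(a_j)$, where $a_j\in J\cap A^\circ$ has weight $\lambda_j$. We may assume that $\mu_j+\lambda_j\bmod2Q$ and $(1+\theta)\lambda_j$ do not depend on $j$. Then
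$$\eta_j=\tfrac12(\mu_1-\mu_j+\lambda_1-\lambda_j)$$
lies in $Q$, and
$$(1+\theta)\eta_j=\mu_1-\mu_j,\qquad(1-\theta)\eta_j=\lambda_1-\lambda_j .$$
For large $N$ all the weights $\kappa_j=w_X\eta_j+2N\rho$ are dominant. The elements $k_{\kappa_j}a_j$ then have a common weight, and $K_{\mu_j}\Phi(a_j)=K_\mu\Phi(k_{\kappa_j}a_j)$ with a common $\mu$. This proves (b).

For (c), apply the same procedure to a relation $\Phi(a)-\sum K_{\mu_j}\Phi(a_j)=0$. Proposition 1(c) then gives $k_\kappa a=\sum k_{\kappa_j}a_j\in J$. ∎

A proper $U$-stable ideal is *$U$-prime* if it contains no product of two strictly larger $U$-stable ideals. We define *$\Gamma$-prime* ideals in the same way. For a $\Gamma$-stable ideal $\mathcal I\subset B$, put
$$\mathcal I^c=\{a\in A:\Phi(a\triangleleft U)\subset\mathcal I\}.$$
This is a $U$-stable ideal of $A$.

**Theorem 1.** *The maps $\mathcal I\mapsto\mathcal I^c$ and $J\mapsto J^e$ are mutually inverse, inclusion preserving bijections between the $\Gamma$-prime ideals of $B$ and the $U$-prime ideals of $A$ that contain no power of $\delta$.*

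*Proof.* By Proposition 3(b) for $J=A$, a homogeneous element of $\mathcal I$ equals $K_\mu\Phi(a)$ with $a\in A^\circ$. Proposition 1(c) gives $a\in\mathcal I^c$. Hence $\mathcal I^{ce}=\mathcal I$. If $\mathcal I$ is $\Gamma$-prime, then $\mathcal I^c$ is $U$-prime, because extension respects products. It contains no power of $\delta$, because $\Phi(\delta)=1$.

Conversely, let $J$ be $U$-prime and contain no power of $\delta$. It suffices to prove $J^{ec}=J$. Indeed, then $J^e$ is proper, and $\mathcal I_1\mathcal I_2\subset J^e$ implies $\mathcal I_1^c\mathcal I_2^c\subset J$, so $J^e$ is $\Gamma$-prime.

Let $E\subset J^{ec}$ be a simple submodule and $E^\circ$ its top degree component. By Proposition 3(c), $k_\kappa E^\circ\subset J$ for some $\kappa$. We first replace $k_\kappa$ by a power of $\delta$.

For $V\in\mathcal C$, let $G(V)$ be spanned by the $c_{f,v}$ with $f$ of lowest degree and $v$ of top degree. The tensor product of a highest and a lowest weight vector generates a tensor product of simple modules. Hence $G(V_\kappa)=k_\kappa\triangleleft U_X$. If $g$ has lowest degree and $w$ has top degree, only the degree zero part of $R$ contributes to (7). Hence
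$$G(V'\otimes V)\subset G(V')G(V).$$
Take $V=V_\kappa$ and $V'=V_{N\kappa_0-w_X\kappa}$ with $N$ large. Their top components are dual $U_X$-modules. So the top component of $V'\otimes V$ contains a highest weight vector of weight $N\kappa_0$, and $\delta^N\in G(V')G(V)$.

The left ideal $\{x:xE^\circ\subset J\}$ is $U_X$-stable and contains $k_\kappa$. It therefore contains $\delta^N$.

If $x$ is a weight vector and $\delta^mx\in J$, then Proposition 3(a) and the Leibniz rule give $\delta^{m+1}(x\triangleleft F_i)\in J$. Hence $\delta^mE\subset J$ for some $m$. The left ideal $L=\{x:xE\subset J\}$ is $U$-stable, so it is two-sided. It contains $\delta^m$, so $L\not\subset J$. From $L\,AE\subset J$ we conclude that $E\subset J$. ∎

## V. HIGHEST WEIGHT MODULES OF $A$

Let $A_{>0}$ be the span of the weight vectors of positive height. Let $A^-$ be spanned by the elements $c_{f,v_0}$, and $A^+$ by the elements $c_{f_0,w}$. Their heights are $\le0$ and $\ge0$ respectively. In both, the height zero part is spanned by the elements $h_\kappa=c_{f_0,v_0}\in A_\kappa$.

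The element $h_\kappa$ has weight $(1-\nu)w_0\kappa$, and $h_\kappa h_{\kappa'}\doteq h_{\kappa+\kappa'}$. Put $h=h_{2\rho}\in A[0]$. By (9) and (10),
$$hx=q^{2|{\rm wt}\,x|}\,xh.\tag{15}$$

Regard $c_{f,v}$ as the functional $u\mapsto f(uv)$ on $U$, using the untwisted action. The dot product is then the usual product of functionals. Restriction to the $K_\mu$ gives a map
$$\pi:A\to{\bf C}[Q],\qquad\pi(c_{f,v})=f(v)e^{{\rm wt}\,v},$$
which is multiplicative for the dot product.

**Proposition 4.**

(a) *For a weight vector $x$ and large $N$,*
$$h^Nx=\sum a_\kappa h_\kappa+\sum x^-x^+,\qquad a_\kappa\in{\bf C},\quad x^\pm\in A^\pm.\tag{16}$$
*All terms have the weight of $x$, and $\pi(h^Nx)=\sum a_\kappa e^{w_0\kappa}$. If $x$ has height $\ge0$, every $x^+$ has positive height.*

(b) *The map $\pi:A[0]\to{\bf C}[Q^\nu]$ is a surjective algebra homomorphism with kernel $A[0]\cap AA_{>0}$.*

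*Proof.* (a) Every element of $A$ is a finite sum of functionals
$$[\phi,\eta,\phi']:\ u^+K_\mu u^-\mapsto\phi(u^+)\,q^{(\mu,\eta)}\,\phi'(u^-),$$
where $\phi,\phi'$ are homogeneous functionals on $U^+,U^-$. Dot multiplication by $h$ rescales such a functional and replaces $\eta$ by $\eta-2\rho$.

For sufficiently antidominant $\eta_1,\eta_2$ we have $[\phi,\eta_1,\varepsilon]\in A^-$ and $[\varepsilon,\eta_2,\phi']\in A^+$. Their dot product is $[\phi,\eta_1+\eta_2,\phi']$. Together with (9), this gives (16). The first sum collects the terms in which both factors have height zero. The last assertion follows because $x^-$ has height $\le0$.

(b) By (10), $\pi$ kills $Ax^+$ when $x^+\in A^+$ has positive height. By (9), (15) and (16), it kills all of $AA_{>0}$.

For $x,x'\in A[0]$, only $\nu$-invariant $\kappa$ occur in (16), and $\pi(x'h_\kappa)=\pi(x')e^{w_0\kappa}$ by (10). Hence
$$e^{-2N\rho}\pi(x'x)=\pi(x'h^Nx)=\pi(x')\,e^{-2N\rho}\pi(x).$$
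So $\pi$ is multiplicative on $A[0]$.

Let $\sum f_j\otimes g_j:V_{2\rho}\otimes V_{2\rho}^*\to{\bf C}$ be an invariant pairing, written in weight bases. Let $v'$ be the vector dual to $v_0$. Naturality gives $1=\sum_jc_{f_j,v_0}\cdot c_{g_j,v'}$. By (9), one term is a multiple of $h$ and the others lie in $AA_{>0}$. So $h$ is invertible modulo $A[0]\cap AA_{>0}$.

If $\pi(x)=0$, then $h^Nx\in AA_{>0}$ by (16), and hence $x\in AA_{>0}$. Finally, the image of $\pi$ contains $e^{2\rho}$ and all $e^{w_0\kappa}$ with $\nu\kappa=\kappa$. So $\pi$ is surjective. ∎

Let $T={\rm Hom}(Q^\nu,{\bf C}^\times)$. For $t\in T$, let $\psi_t$ be the character of $A[0]$ obtained from $\pi$ by the substitution $e^\eta\mapsto q^{(2\rho,\eta)}t(\eta)$.

A nonzero homogeneous vector $v$ in a $Q$-graded $A$-module is *singular of type $t$* if $A_{>0}v=0$ and $A[0]$ acts on $v$ by $\psi_t$. By Proposition 4(b), the highest weight module
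$$M(t)=A/(AA_{>0}+A\ker\psi_t)$$
is generated by such a vector. We define
$$J_t=\text{the largest $U$-stable ideal $J$ of $A$ with }\psi_t(J[0])=0 .$$

**Proposition 5.**

(a) *Each $J_t$ is $U$-prime, and $\bigcap_tJ_t=0$.*

(b) *Let $v$ be singular of type $t$. A $U$-submodule of $A$ that kills $v$ lies in $J_t$. Every element of $J_t$ of height zero kills $v$.*

(c) *The map $z\mapsto(t\mapsto\psi_t(z))$ is an isomorphism $Z\simeq{\bf C}[T]^{\mathsf W^\nu}$.*

*Proof.* (a) The first assertion holds because $\psi_t$ is a character.

Let $E\ne0$ be a finite dimensional submodule. Take $\kappa$ maximal such that $E$ has nonzero projection to $A_\kappa$. On $E$, the coefficient of $e^\kappa$ in $\pi$ is a functional on this projection. It is the tensor product of a highest and a lowest weight vector of $A_\kappa^*$, so it generates $A_\kappa^*$. Hence $\pi(x)\ne0$ for some weight vector $x\in E$.

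The weight of $x$ lies in $(1-\nu)Q$. So $h_{\kappa'}x\in A[0]$ for a suitable $\kappa'$, and $\pi(h_{\kappa'}x)\ne0$. Thus $E$ is not contained in all the $J_t$.

(b) If $E$ kills $v$, so does the ideal $AE$. This gives the first assertion.

Let $j\in J_t$ be a weight vector of height zero. By (15), $hjv=\psi_t(h)jv$, and $\psi_t(h)\neq0$. If ${\rm wt}\,j\notin(1-\nu)Q$, then (16) gives $h^Njv=0$. Otherwise $h_\kappa j\in J_t[0]$ for some $\kappa$, so $h_\kappa jv=0$. Since $h_\kappa$ divides a power of $h$, we obtain $jv=0$ in both cases.

(c) For dominant $\omega\in Q^\nu$, let $s_\omega:V_\omega^\nu\to V_\omega$ be the isomorphism fixing $v_\omega$. By Schur's lemma, the elements $z_\omega={\rm tr}(K_{-2\rho}s_\omega C_{V_\omega})$ form a basis of $Z$. We have $\psi_t(z_\omega)=\sum_\gamma{\rm tr}(s_\omega|V_\omega[\gamma])\,t(\gamma)$.

The traces equal the classical ones, since $s_\omega$ permutes the canonical basis. Jantzen's twining character formula [22] therefore identifies $z_\omega$ with
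$$\frac{\sum_{w\in\mathsf W^\nu}\epsilon(w)e^{w(\omega+\rho)}}{\sum_{w\in\mathsf W^\nu}\epsilon(w)e^{w\rho}},\tag{17}$$
where $\epsilon$ is the sign character of the Coxeter group $\mathsf W^\nu$. These functions form a basis of ${\bf C}[T]^{\mathsf W^\nu}$. ∎

Let $\mathfrak m_t=Z\cap\ker\psi_t$. These are all the maximal ideals of $Z$, and $\mathfrak m_t\subset J_t$. Moreover $\mathfrak m_s=\mathfrak m_t$ exactly when $s\in\mathsf W^\nu t$.

## VI. CENTRAL CHARACTERS OF TENSOR PRODUCTS

For $t\in T$ and $\gamma\in Q$, define $t_\gamma\in T$ by $t_\gamma(\eta)=t(\eta)q^{-2(\gamma,\eta)}$. The quantum trace ${\rm tr}_q(y)={\rm tr}(K_{-2\rho}y)$ maps $A(V,V)$ to $Z$. For $z\in Z$ the matrix $\Delta_V(z)$ is invariant, since $\Delta_V(z_\omega)$ is a partial quantum trace of an invariant matrix. Sums and products over the weights $\gamma$ of $V$ are taken with multiplicities.

**Proposition 6.**

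(a) *For each $t$, the map $\Delta_V$ sends a power of $\prod_\gamma\mathfrak m_{t_\gamma}$ into $\mathfrak m_tA\otimes{\rm End}\,V$.*

(b) ${\rm tr}_q\Delta_V(z_\omega)=\sum_\gamma q^{-2(\omega+\rho,\gamma)}\,z_\omega$.

(c) *Let $\mu,\mu_1,\dots,\mu_k$ be dominant with $|\mu_i|<|\mu|$, and let $t\in T$. There is $z\in Z$ such that all $\Delta_{V_{\mu_i}}(z)$ have entries in $\mathfrak m_tA$, while ${\rm tr}_q\Delta_{V_\mu}(z)\notin\mathfrak m_t$.*

*Proof.* (a) Let $A$ act on $M(t)\otimes V$ through $\Delta_V$, and let $m$ be the generator of $M(t)$. The definition of $\Delta_V$ gives
$$\Delta_V(c_{f_0,w})=\sum_{\beta,s}c_{f_0,F_{\beta,s}w}\otimes K_{-{\rm wt}f_0}E_{\beta,s}K_{-{\rm wt}\,w}.$$
Let $v\in V[\gamma]$. Let $N$ be the submodule generated by the vectors $m\otimes v'$ with $v'$ of height greater than $|\gamma|$. The formula has two consequences.

* For $\nu\kappa=\kappa$, the element $h_\kappa$ acts on $m\otimes v$ by $\psi_{t_\gamma}(h_\kappa)$.
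* An element $x^+\in A^+$ of positive height maps $m\otimes v$ into $N$. Indeed, the only surviving terms have the form $h_\kappa m\otimes v'$, and $\Delta_V(h_\kappa)$ is $h_\kappa$ tensored with some $K_\mu$.

Applying (16) to $z\in Z$, we find that $\Delta_V(z)-\psi_{t_\gamma}(z)$ maps $m\otimes v$ into $N$. Since $z$ is central, $\prod_\gamma(\Delta_V(z)-\psi_{t_\gamma}(z))$ kills $m\otimes V$.

The coefficients of the polynomial $\prod_\gamma(x-\psi_{t_\gamma}(z))$ are $\mathsf W^\nu$-invariant functions of $t$. So they define a polynomial $p\in Z[x]$. The entries of the invariant matrix $p(\Delta_V(z))$ kill $m$ for every $t$. By Proposition 5(a),(b), they vanish.

If $z\in\prod_\gamma\mathfrak m_{t_\gamma}$, it follows that $\Delta_V(z)^{\dim V}$ has entries in $\mathfrak m_tA$. This ideal of $Z$ is finitely generated, so (a) follows.

(b) Put $W=V_\omega$. By naturality of the braiding and cyclicity of the trace, the left side is the quantum trace over $W\otimes V$ of
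$$(s_\omega C_W\otimes1)\,\sigma_{V,W}\sigma_{W,V}.$$
The partial quantum trace of $\sigma_{V,W}\sigma_{W,V}$ over $V$ is a scalar. Evaluating it on $v_\omega$ by (2) gives the stated sum.

(c) Suppose that a linear functional $\varphi$ on $Z$ vanishes on an ideal $\mathfrak a$ of finite codimension, with zero set $\Sigma\subset T$. Then
$$\varphi(z_\omega)=\sum_{s\in\Sigma}p_s(\omega)\,s(\omega)\tag{18}$$
for some polynomials $p_s$. Indeed, (17) makes sense for all $\omega\in Q^\nu$ and defines a $Z$-linear map ${\bf C}[T]\to Z$ with $e^\omega\mapsto z_\omega$. So $\varphi(z_\omega)$ is the value at $e^\omega$ of a functional on ${\bf C}[T]/\mathfrak a{\bf C}[T]$. An expansion of the form (18) is determined by its values on the dominant cone.

Choose a group homomorphism $\ell:{\bf C}^\times\to{\bf R}$ with $\ell(q)=-1/2$. It exists because $q$ is not a root of unity. Put
$$H(s)=\max_{w\in\mathsf W^\nu}\ell(s(2w\rho)).$$
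For a weight $\gamma$ of $V_\lambda$ and $w\in\mathsf W^\nu$,
$$\ell(s_\gamma(2w\rho))=\ell(s(2w\rho))+(\gamma,2w\rho)\le H(s)+|\lambda|.\tag{19}$$
Equality requires $\gamma=w\lambda$.

By (a) and (19), there is an ideal $\mathfrak a$ of finite codimension that is mapped into $\mathfrak m_tA\otimes{\rm End}\,V_{\mu_i}$ for all $i$, and on whose zero set $H<H(t)+|\mu|$. We must show that $\varphi(z)=\psi_t({\rm tr}_q\Delta_{V_\mu}(z))$ does not vanish on $\mathfrak a$.

Write $\psi_t(z_\omega)=\sum_{s\in\mathsf W^\nu t}p_s(\omega)s(\omega)$ as in (18). Some $p_s$ is nonzero, since $z_0=1$. By (b),
$$\varphi(z_\omega)=\sum_{s,\gamma}q^{-2(\rho,\gamma)}p_s(\omega)\,s_\gamma(\omega),$$
where $\gamma$ runs over the weights of $V_\mu$.

Choose $s$ with $p_s\neq0$, choose $w$ with $\ell(s(2w\rho))=H(t)$, and put $\gamma=w\mu$. Then equality holds in (19), so no other pair $(s',\gamma')$ has $s'_{\gamma'}=s_\gamma$. The exponent $s_\gamma$ therefore occurs in $\varphi(z_\omega)$. Since $H(s_\gamma)=H(t)+|\mu|$, formula (18) shows that $\varphi(\mathfrak a)\ne0$. ∎

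## VII. INVARIANT PRIME IDEALS OF $A$

**Proposition 7.** *Let $P$ be a $U$-prime ideal containing $\mathfrak m_t$. Every $U$-submodule of $A$ contained in $P+AA_{>0}$ is contained in $P$.*

*Proof.* The *corner* of $y\in A(V_\mu,V_{\mu-\beta})$ is its entry at the highest weight vector and the highest weight functional. It has weight $\beta$ and determines $y$. Let $E$ be a finite dimensional submodule, and let $\mu$ be sufficiently far from all walls. Then taking the corner is a bijection
$$E(V_\mu,V_{\mu-\beta})\to E[\beta]$$
for every $\beta$; see [20] and [23, Proposition 23.3.6].

Now let $E\subset P+AA_{>0}$ be a finite dimensional submodule. Write each vector of a weight basis of $E$ as $p+\sum a'a''$. Here $p\in P$, all elements are weight vectors, and the $a''$ have positive height. Choose finite dimensional submodules $E',E''$ and $E_P\subset P$ containing all the $a',a''$ and $p$. Let $\mu_1,\dots,\mu_k$ be the weights $\mu-\beta''$, where $\beta''$ is a weight of $E''$ of positive height.

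We claim that, for $\mu$ far from the walls, every $y\in E(V_\mu,V_{\mu-\beta})$ has the form
$$y=y_P+\sum y'y'',\qquad y_P\in P(V_\mu,V_{\mu-\beta}),\quad y''\in A(V_\mu,V_{\mu_i}).\tag{20}$$
Let $a'\in E'[\beta-\beta'']$ and $a''\in E''[\beta'']$ with $|\beta''|>0$. They are the corners of matrices
$$y'\in E'(V_{\mu-\beta''},V_{\mu-\beta}),\qquad y''\in E''(V_\mu,V_{\mu-\beta''}).$$
The corner of $y'y''$ is $a'a''$ plus products in $E'E''$ whose second factor has greater height. By descending induction on $|\beta''|$, each $a'a''$ is the corner of a sum $\sum y'y''$ of the required kind. Each $p$ is the corner of some $y_P$. Since corners determine matrices, (20) follows.

Take $z$ as in Proposition 6(c). By (14),
$$y''\Delta_{V_\mu}(z)=\Delta_{V_{\mu_i}}(z)\,y''$$
has entries in $P$. By (20) and semisimplicity, $y\Delta_{V_\mu}(z)$ has entries in $P$ for all $W\in\mathcal C$ and all $y\in E(V_\mu,W)$.

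Apply this to $y=y_E\otimes1_{V_\mu}$, where $y_E$ is an invariant column whose entries span $E$. We obtain $EE_z\subset P$, where $E_z$ is the submodule spanned by the entries of $\Delta_{V_\mu}(z)$. Hence $(AE)(AE_z)\subset P$.

But $E_z\not\subset P$, because ${\rm tr}_q\Delta_{V_\mu}(z)\notin\mathfrak m_t=P\cap Z$. Therefore $E\subset P$. ∎

**Theorem 2.** *The $U$-prime ideals of $A$ containing $\mathfrak m_t$ are exactly the ideals $J_s$ with $s\in\mathsf W^\nu t$.*

*Proof.* These ideals are $U$-prime and contain $\mathfrak m_t$ by Proposition 5. Suppose that $P\supset\mathfrak m_t$ is $U$-prime and differs from all of them.

Only finitely many $J_s$ contain $P$, and their product is not contained in $P$. So there is a finite dimensional submodule $E\not\subset P$ lying in every $J_s\supset P$. Put $J=AE$.

The module $M=A/(P+AA_{>0})$ is $Q$-graded, has heights $\le0$, and is killed by $P$. Let $M'$ be the graded submodule of vectors killed by a power of $J$. We show that $M'=M$.

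Every nonzero graded submodule of $M/M'$ contains a singular vector. Indeed, a weight space of maximal height is a module over the finite dimensional commutative algebra ${\bf C}[T]/\mathfrak m_t{\bf C}[T]$, so it contains an eigenvector. The type of this vector lies in $\mathsf W^\nu t$.

The generator of $M$ is killed by a power of $\prod_{s\in\mathsf W^\nu t}(h-\psi_s(h))$. By (15), the eigenvalues of $h$ in height $k$ therefore have the form $q^{2k}\psi_s(h)$. A singular vector of height $k$ forces $q^{2k}=\psi_{s'}(h)/\psi_s(h)$ for some $s,s'\in\mathsf W^\nu t$. So singular vectors occur in only finitely many heights.

If $M/M'\ne0$, take a singular vector $v\in M/M'$ of least height, say of type $s$. By Proposition 5(b), $P\subset J_s$, and hence $J\subset J_s$. If $Jv\ne0$, it contains a singular vector $jv$. By minimality $j$ has height zero, and this contradicts Proposition 5(b). So $Jv=0$.

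Let $\tilde v\in M$ lift $v$. The finite dimensional space $E\tilde v\subset M'$ is killed by some $J^k$. Then $J^{k+1}\tilde v=0$, so $v=0$. This contradiction shows that $M'=M$.

Thus $J^k\subset P+AA_{>0}$ for some $k$. Proposition 7 gives $J^k\subset P$, and hence $E\subset P$. This contradicts the choice of $E$. ∎

## VIII. PRIMITIVE IDEALS OF $B$

Since $\Gamma$ is finite, the map $P\mapsto P^\Gamma=\bigcap_{g\in\Gamma}g(P)$ is a bijection from the $\Gamma$-orbits of prime ideals of $B$ onto the $\Gamma$-prime ideals [24, Section 14]. By (11) and Proposition 1(a), $\Phi(Z)$ is central in $B$ and is fixed by $\Gamma$.

A prime ideal $P$ is *rational* if the center of the Goldie quotient ring of $B/P$ is ${\bf C}$. It is *locally closed* if the intersection of the primes strictly containing it is larger than $P$.

**Theorem 3.** *For a prime ideal $P$ of $B$ the following are equivalent:*

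1. *$P$ is primitive;*
2. *$P$ is rational;*
3. *the center of $B$ acts on $B/P$ by scalars;*
4. *$P\supset\Phi(\mathfrak m_t)$ for some $t\in T$;*
5. *$P$ is locally closed.*

*At most $2^r|\mathsf W^\nu|$ primitive ideals have a given central character.*

*Proof.* The implications $5\Rightarrow1\Rightarrow2$ hold in every noetherian ${\bf C}$-algebra of countable dimension [25, II.7.15–16]. The implications $2\Rightarrow3\Rightarrow4$ are clear.

If $P\supset\Phi(\mathfrak m_t)$, then $(P^\Gamma)^c$ is a $U$-prime ideal containing $\mathfrak m_t$. By Theorems 1 and 2, there are at most $|\mathsf W^\nu|$ possibilities for $P^\Gamma$. So at most $2^r|\mathsf W^\nu|$ primes contain $\Phi(\mathfrak m_t)$. This proves the bound. It also shows that only finitely many primes contain $P$, which gives $4\Rightarrow5$. ∎

Call $t\in T$ *admissible* if $J_t$ contains no power of $\delta$. Put $\mathcal I_t=B\Phi(J_t)$.

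**Theorem 4.** *We have $\mathcal I_t\ne B$ exactly when $t$ is admissible. In that case $\mathcal I_t=P^\Gamma$ for a primitive ideal $P$, which is unique up to $\Gamma$. Every primitive ideal of $B$ arises in this way. For admissible $s,t$, the inclusion $\mathcal I_s\subset\mathcal I_t$ is equivalent to $J_s\subset J_t$.*

*Proof.* If $t$ is not admissible, then $1\in\mathcal I_t$. If it is admissible, Theorem 1 gives $\mathcal I_t=P^\Gamma$ for a prime $P$. This prime contains $\Phi(\mathfrak m_t)$, so it is primitive by Theorem 3.

Conversely, a primitive ideal $P$ contains some $\Phi(\mathfrak m_t)$. By Theorem 2, $(P^\Gamma)^c=J_s$ for some $s$. By Theorem 1, $s$ is admissible and $P^\Gamma=\mathcal I_s$. The last assertion is part of Theorem 1. ∎

The algebra $A$ and the ideals $J_t$ do not depend on $X$. This allows us to compare different symmetric pairs.

**Theorem 5.** *Let $(X',\tau)$ be a second Satake diagram with $X\subset X'$, and let $\Phi':A\to B'$ be the corresponding homomorphism.*

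(a) *The $\Gamma$-orbits of prime ideals of $B$ are in bijection with the $\Gamma$-orbits of those prime ideals of $B'$ that contain no power of $\Phi'(\delta)$. The bijection preserves inclusions and primitivity.*

(b) *Suppose that ${\rm rank}\,\mathfrak k={\rm rank}\,\mathfrak g$, that is, $\nu=1$. Let*
$$D=\sum_sf_0(F_{2\kappa_0,s}\,v_{\kappa_0})\,E_{2\kappa_0,s}\in U^+$$
*be the quantum minor of $V_{\kappa_0}$. The $\Gamma$-orbits of primitive ideals of $B$ are in bijection with the $\Gamma$-orbits of the ideals ${\rm Ann}_UL$, where $L$ runs over the simple highest weight $U$-modules on which no power of $D$ vanishes.*

*Proof.* (a) Let $\kappa_0'$ and $\delta'$ be attached to $X'$. By (10),
$$c_{f_0,v_\kappa}\,c_{f_0,v_{\kappa'}}\doteq c_{f_0,v_{\kappa+\kappa'}}.$$
For every $k$, the weight $m\kappa_0-k\kappa_0'$ is dominant when $m$ is large. So an ideal containing a power of $\delta'$ contains a power of $\delta$.

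By Theorem 1, the $\Gamma$-primes of $B$ therefore correspond to those $\Gamma$-primes $\mathcal I'$ of $B'$ for which $\mathcal I'^c$ contains no power of $\delta$. By Proposition 1(c), $\delta^m\in\mathcal I'^c$ is equivalent to $\Phi'(\delta)^m\in\mathcal I'$. Moreover $\Phi'(\delta)$ is fixed by $\Gamma$. Primitivity is preserved by condition 4 of Theorem 3.

(b) Since $\nu=1$, we may take $X'$ to consist of all nodes. Then $B'=U$, $\Xi=1$, and (12) gives $\Phi'(\delta)\doteq D$.

Let $L$ be a simple highest weight $U$-module on whose highest weight vector $K_{-2\eta}$ acts by $q^{(2\rho,\eta)}t(\eta)$ for all $\eta\in Q$. By (12), this vector is singular of type $t$ for $A$. So $\Phi'^{-1}({\rm Ann}\,L)\subset J_t$ by Proposition 5(b).

Conversely, the ideal $U\Phi'(J_t)=\sum_\mu K_\mu\Phi'(J_t)$ has a weight zero part that kills the highest weight vector. So this ideal kills $L$. Hence $U\Phi'(J_t)=({\rm Ann}\,L)^\Gamma$. Now apply (a), and Theorem 4 for $U$. ∎

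We end with $B=U'_q({\rm so}_n)$. Here $\mathfrak g={\rm sl}_n$, $X=\emptyset$, $\tau=1$, and $\Gamma$ changes the signs of the $n-1$ generators. The torus $T$ has dimension $k=[n/2]$, and $|\mathsf W^\nu|=2^kk!$. So at most $2^kk!$ orbits of primitive ideals lie over each ideal $\mathfrak m_t$. For even $n$, Theorem 5(a) embeds the set of these orbits into the corresponding set for the symplectic coideal subalgebra $U'_q({\rm sp}_n)$.

For $n=3$, each value of the Casimir element carries at most two orbits. The annihilator of each classical representation $R_l^{(1)}$ of [3] is fixed by $\Gamma$. The annihilators of the four nonclassical representations of a given dimension form a single orbit. Thus both series are described by the same ideals $\mathcal I_t$, for different values of $t$.

## REFERENCES

1. M. Duflo, *Ann. of Math.* **105**, 107 (1977).
2. A. Joseph and G. Letzter, *Ann. Sci. École Norm. Sup.* **28**, 493 (1995).
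3. M. Havlíček, A. U. Klimyk and S. Pošta, arXiv:math/9805048.
4. A. M. Gavrilik and A. U. Klimyk, *Lett. Math. Phys.* **21**, 215 (1991).
5. G. Letzter, *Coideal subalgebras and quantum symmetric pairs*, arXiv:math/0103228.
6. S. Kolb, *Adv. Math.* **267**, 395 (2014).
7. N. Z. Iorgov and A. U. Klimyk, arXiv:math/0702482.
8. H. Wenzl, arXiv:1805.06268.
9. H. Watanabe, arXiv:1912.11157.
10. S. Kolb and J. Stephens, arXiv:2407.15538.
11. C. Stroppel and L. Wang, arXiv:2601.18709.
12. J. Song and W. Zhang, arXiv:2601.19670.
13. M. Balagović and S. Kolb, *J. Reine Angew. Math.* **747**, 299 (2019).
14. S. Kolb, *Braided module categories via quantum symmetric pairs*, arXiv:1705.04238.
15. S. Kolb and J. V. Stokman, *Selecta Math.* **15**, 621 (2009).
16. K. De Commer and M. Matassa, arXiv:1809.08471.
17. E. Ebrahim, arXiv:1801.05369.
18. I. Losev, *J. Amer. Math. Soc.* **23**, 35 (2010).
19. B. Kostant, *J. Funct. Anal.* **20**, 257 (1975).
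20. K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, *Ann. of Math.* **85**, 383 (1967).
21. A. Beilinson and J. Bernstein, *C. R. Acad. Sci. Paris* **292**, 15 (1981).
22. J. C. Jantzen, *Bonner Math. Schriften* **67** (1973); J. Fuchs, B. Schellekens and C. Schweigert, *Commun. Math. Phys.* **180**, 39 (1996).
23. G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, Boston, 1993.
24. D. S. Passman, *Infinite Crossed Products*, Academic Press, Boston, 1989.
25. K. A. Brown and K. R. Goodearl, *Lectures on Algebraic Quantum Groups*, Birkhäuser, Basel, 2002.
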